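\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\FC}{\mathcal F}
\newcommand{\e}{\epsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newtheorem{theorem}{Theorem}
\newtheorem{quest}[theorem]{Question}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\begin{document}

\title{On the squares of dense normal subsets of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

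\begin{abstract}
Let $S$ be a normal subset of positive density in a large finite simple group $G$. Larsen, Shalev and Tiep asked for which families of groups $S^2$ must contain every non-identity element, and Shalev and Pyber asked whether $S^2=G$ when $S=S^{-1}$. We determine exactly which families have each property. Over a fixed field, the second holds precisely for the classical groups which contain all scalar isometries. The first holds precisely for the orthogonal groups among these, and for the symplectic groups over fields other than $\F_3$. In the positive cases the density may be exponentially small in the rank.
\end{abstract}

\maketitle

\section{Introduction}

A subset $S$ of a finite group $G$ is {\it normal} if it is a union of conjugacy classes, and its {\it density} is $|S|/|G|$. In a large finite simple group, the product of three subsets of density at least $\e$ is the whole group, by the Gowers trick. Products of two subsets are more delicate, even for normal subsets, and their behaviour depends on the family of groups. In this paper we answer the following questions for every family.

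\begin{quest}\label{q}
Let $\FC$ be an infinite family of finite non-abelian simple groups. Which of the following hold for every $\e>0$, all sufficiently large $G\in\FC$, and all normal subsets $S,T$ of $G$ of density at least $\e$?
\begin{itemize}
\item[(a)] $ST\supseteq G\smallsetminus\{1\}$.
\item[(b)] Each $g\ne1$ has $(1+o(1))|S||T|/|G|$ expressions $g=xy$ with $x\in S$, $y\in T$, uniformly as $|G|\to\infty$.
\item[(c)] $S^2\supseteq G\smallsetminus\{1\}$.
\item[(d)] If $S=S^{-1}$, then $S^2=G$.
\end{itemize}
\end{quest}

Parts (a)--(c), with the case $S=T$ of (b), are Questions 1--3 of Larsen, Shalev and Tiep \cite{LST}. Part (d) is a question of Shalev \cite[Question 1.5]{Sha}, and Pyber conjectured that (d) holds even at density $1/\log_2|G|$ (see \cite{Sk,She}).

It is shown in \cite{LST} that (a) and (b) hold for groups of Lie type of bounded rank and fail for alternating and linear groups, and that (c) holds for alternating groups. Pyber's conjecture was proved for alternating groups by Larsen and Tiep \cite{LT2}, and for bounded rank by Skresanov \cite{Sk}. Recently Sheinfeld \cite{She} found counterexamples to (d) among linear groups over each fixed field with more than two elements, along with some positive results for linear groups. Much sparser classes whose squares do not cover exist in every classical type (see \cite{KLMS}). What remains is the behaviour of the classical groups of unbounded rank over a fixed field.

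Let $G=\Omega/Z(\Omega)$ be a simple classical group, where $\Omega$ is $\SL_n(q)$, $\SU_n(q)$, $\Sp_n(q)$ or an orthogonal group $\Omega_n(q)$ of any type (with $q$ odd if $n$ is odd). We call $G$ {\it full} if $\Omega$ contains every scalar matrix of the corresponding group $\GL$, $\GU$, $\Sp$ or $\mathrm{GO}$. Thus the full groups are
\begin{itemize}
\item $\PSL_n(q)$ with $q-1$ dividing $n$, and $\PSU_n(q)$ with $q+1$ dividing $n$;
\item all the groups $\PSp_{2r}(q)$;
\item $\mathrm{P}\Omega^{\pm}_{2r}(q)$ with $q$ even, or with $q^r\equiv\pm1\pmod 4$ (matching signs).
\end{itemize}
We say that $\FC$ {\it avoids} a class of groups of Lie type if, for each $q$, it contains only finitely many members of that class defined over $\F_q$.

\begin{theorem}\label{sym}
Statement {\rm (d)} holds for $\FC$ if and only if $\FC$ avoids the classical groups which are not full.
\end{theorem}

Without the assumption $S=S^{-1}$ there are further exceptions.

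\begin{theorem}\label{sq}
Statement {\rm (c)} holds for $\FC$ if and only if $\FC$ avoids the linear groups, the unitary groups, the orthogonal groups which are not full, and the groups $\PSp_{2r}(3)$.
\end{theorem}

The role of $\F_3$ is perhaps unexpected. For every $q\equiv3\pmod4$, a positive proportion of the elements of $\PSp_{2r}(q)$ are not conjugate to their inverses. Only for $q=3$ does this lead to an obstruction.

The positive halves of both theorems come from the following quantitative result. Put $r=n$ for linear and unitary groups, and $r=\lfloor n/2\rfloor$ otherwise.

\begin{theorem}\label{main}
There is an absolute constant $r_0$ with the following property. Let $G$ be a full classical group over $\F_q$ with $r\ge r_0$, and let $S$ be a normal subset of density at least $q^{-r/4}$. Then
\begin{itemize}
\item[(i)] $SS^{-1}=G$;
\item[(ii)] $S^2\supseteq G\smallsetminus\{1\}$ if $G$ is orthogonal, or symplectic with $q\ne3$.
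\end{itemize}
\end{theorem}

For symplectic groups the exponent has the right order of magnitude, as both conclusions can fail at density $q^{-r-3}$.

\begin{corol}\label{pyber}
Pyber's conjecture holds for all sufficiently large full classical groups. For each fixed $q$, it fails for all sufficiently large classical groups over $\F_q$ which are not full.
\end{corol}

We do not decide Pyber's conjecture for the non-full groups in which $q$ grows slowly with $n$. Our last result deals with (a) and (b).

\begin{theorem}\label{two}
Statement {\rm (a)}, statement {\rm (b)}, and the case $S=T$ of {\rm (b)} are equivalent. They hold if and only if $\FC$ avoids the classical groups and contains only finitely many alternating groups.
\end{theorem}

As in the work of Larsen and Tiep on Thompson's conjecture \cite[\S7]{LT1}, character bounds handle the elements $g$ of large support, and the remaining $g$ are treated inside a subspace. Here, however, we cannot choose the conjugacy classes. We cut $g$ into factors of rank one or two, pass through an auxiliary class for each factor, and reassemble the factors using bounds for Kloosterman sums.

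Section \ref{prelim} collects known results and treats large fields. Section \ref{small} contains the construction just described, and Section \ref{symp} deals with non-real symplectic classes. Theorem \ref{main} is proved in Section \ref{fullsec}. The counterexamples, and the remaining proofs, are in Section \ref{neg}.

\section{Preliminaries and groups over large fields}\label{prelim}

Let $V$ be the natural module of a classical group, of {\it type} L, U, S or O. Its form is $(\,,)$, and in type O its quadratic form is $Q$. In type L, the symbol $\perp$ means a direct sum. Let $I=I(V)$ be the group of all isometries, and define $r(V)$ as in the Introduction. For $g\in I$ put $[g]=(g-1)V$ and $\rk g=\dim[g]$; we call this the rank of $g$. The {\it support} $\supp(g)$ is the codimension of the largest eigenspace of $g$ over $\bar\F_q$. We write $\sim$ for conjugacy in $I$.

Let $\nu(g)=\det g$ in types L, U, S. In type O, let $\nu(g)$ consist of the Dickson invariant $\rk g \bmod 2$ and, for odd $q$, the spinor norm. Then $\Omega=\Omega(V)$ is the kernel of $\nu$. Let $I^\circ$ be the kernel of the Dickson invariant in type O, and $I^\circ=I$ otherwise. Every maximal torus $H$ of $I^\circ$ satisfies $\nu(H)=\nu(I^\circ)$.

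By \cite{W2}, two isometries which are similar as linear maps are conjugate in $I$, provided in types S and O that they have no eigenvalue $\pm1$. Every element is conjugate in $I$ to its inverse in type O, and in type S when $q\not\equiv3\pmod4$ (see \cite{Go,Wo}).

\begin{prop}\label{chars}
Let $\Omega$ be a quasi-simple classical group as above, and let $\chi\in\Irr(\Omega)$.
\begin{itemize}
\item[(i)] {\rm \cite[Theorem 5.5]{LT1}} There is an absolute constant $\gamma>0$ such that $|\chi(g)|\le\chi(1)^{1-\gamma\supp(g)/n}$ for all $g\in\Omega$.
\item[(ii)] {\rm \cite[Theorem 1.3]{GLT}} For each $\e>0$ there is $\delta>0$ such that $|C_\Omega(x)|\le|\Omega|^\delta$ implies $|\chi(x)|\le\chi(1)^\e$.
\item[(iii)] {\rm \cite[Theorem 1.2]{LS}} For fixed $t>0$, we have $\sum_{\chi\ne1}\chi(1)^{-t}\to0$ as $r\to\infty$, uniformly in $q$.
\item[(iv)] {\rm \cite[Theorem 1.1]{FG}} The group $\Omega$ has at most $28q^r$ conjugacy classes.
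\end{itemize}
\end{prop}

Large fields are covered by a standard argument (compare \cite{Sk}).

\begin{lem}\label{large}
Let $G$ be a simple group of Lie type over $\F_q$, and let $S,T$ be normal subsets of density at least $\e$. Then each $g\ne1$ has $(1+O(\e^{-1}q^{-1/2}))|S||T|/|G|$ expressions $g=xy$ with $x\in S$, $y\in T$. The implied constant is absolute.
\end{lem}

\begin{proof}
Let $s_\chi,t_\chi$ be the averages of $\chi$ over $S,T$. By the Frobenius formula, the number of expressions is
\[
\frac{|S||T|}{|G|}\sum_{\chi\in\Irr(G)}s_\chi t_\chi\frac{\overline{\chi(g)}}{\chi(1)}.
\]
We have $\sum|s_\chi|^2=|G|/|S|$, and similarly for $T$. By Gluck \cite{Gl}, $|\chi(g)|/\chi(1)=O(q^{-1/2})$ for $\chi\ne1$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{kloos}
Let $A$ be $\F_{q^{2k}}$ or $\F_{q^k}\times\F_{q^k}$, and let $H$ be the group of elements of norm $1$ over $\F_{q^k}$. An affine $\F_q$-subspace of $A$ of codimension $j$ contains at least $(q^k-1)q^{-j}-2q^{k/2}$ elements of $H$.
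\end{lem}

\begin{proof}
For every nontrivial additive character $\psi$ of $A$, the bound for Kloosterman sums gives $|\sum_{z\in H}\psi(z)|\le2q^{k/2}$; see \cite[\S7]{D}. Expand the indicator function of the subspace in additive characters.
\end{proof}

\section{Elements of small rank}\label{small}

In this section $r(V)=m$, and $\dim V$ is even in type O. Call $x\in I$ {\it separable} if its eigenvalues are distinct and, in types S and O, different from $\pm1$. Such an element lies in $I^\circ$, its centralizer is a maximal torus, and its class in $I$ is determined by its characteristic polynomial $p_x$. We prove the following; in type L, compare Lev \cite{Lev}.

\begin{prop}\label{chain}
Let $m\ge32$, let $x,y\in I$ be separable, and let $g\in I$ satisfy $2\le\rk g\le m/8$ and $\nu(xg)=\nu(y)$. Then $xg'\in y^{I^\circ}$ for some $g'\sim g$.
\end{prop}

The statement is unaffected if $x$ is replaced by an $I^\circ$-conjugate.

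Outside type L we use the {\it Wall form} of $g$, defined on $[g]$ by $\omega(a-ga,u)=(a,u)$; see \cite{W1}. It is non-degenerate, and it determines both $g$ and the restrictions to $[g]$ of the forms on $V$. In type O we have $\omega(u,u)=Q(u)$. In particular, $hgh^{-1}$ depends only on the restriction of $h\in I$ to $[g]$. A subspace of $[g]$ on which $\omega$ is non-degenerate, together with an $\omega$-orthogonal complement, gives a factorization $g=g_1g_2$ whose factors have the restricted Wall forms. By Witt's lemma, the elements of rank 2 with alternating Wall form are all conjugate. We let $\sigma$ denote one of them; it lies in $\Omega$.

\begin{lem}\label{factor}
Every $g\ne1$ can be written as $g=g_1g_2$ with $[g]=[g_1]\oplus[g_2]$, where either
\begin{itemize}
\item[(A)] $\rk g_1=1$, or
\item[(B)] the type is {\rm S} or {\rm O}, $\rk g$ is even, $g_1\sim\sigma$, and $[g_1]\perp[g_2]$.
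\end{itemize}
\end{lem}

\begin{proof}
In type L, take $v=(g-1)a\ne0$ and a functional $\psi$ with $\psi(v)=1$ and $\psi(gv)\ne0$. Then $g_1:u\mapsto u+\psi((g-1)u)v$ has determinant $\psi(gv)$, and agrees with $g$ on $\langle a\rangle+\ker(g-1)$. So (A) holds. In the other types, a vector with $\omega(u,u)\ne0$ gives (A). If there is none, then the type is not U, the form $\omega$ is alternating, and a hyperbolic plane for $\omega$ gives (B).
\end{proof}

In types S and O, let $f$ be a singular vector (any vector, in type S) with $(xf,f)\ne0$. Each element of $f^\perp/\langle f\rangle$ has a unique representative $a$ with $xa\in f^\perp$. The rule $a\mapsto xa$ defines an isometry $x_f$ of $f^\perp/\langle f\rangle$, a space which we identify with $\langle f,xf\rangle^\perp$. For a polynomial $\Psi$, write $\hat\Psi(t)=t^{\deg\Psi}\Psi(t+t^{-1})$.

The next lemma is a finite field version of Levelt's construction of hypergeometric groups (see \cite{BH}).

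\begin{lem}\label{one}
Let $x$ be separable.
\begin{itemize}
\item[(i)] In types {\rm L, U, S}, let $y$ be separable with $p_y\ne p_x$, and let $g$ have rank $1$ with $\nu(xg)=\nu(y)$. Then $xg'\sim y$ for some $g'\sim g$.
\item[(ii)] In type {\rm O}, let $\rho$ be a reflection and let $\Psi$ be monic of degree $m-1$. Then $x\rho'$ has characteristic polynomial $(t^2-1)\hat\Psi$ for some $\rho'\sim\rho$.
\item[(iii)] Let $\Psi$ be monic, of degree $m-1$ in type {\rm S} and $m-2$ in type {\rm O}, with $\hat\Psi$ irreducible and prime to $p_x$. For every $c\in\F_q^\times$ there is a singular $f$ such that $(xf,f)=c$ and $\hat\Psi$ divides the characteristic polynomial of $x_f$.
\end{itemize}
\end{lem}

\begin{proof}
In types L and U, elements of rank 1 with equal determinants are conjugate. In type L, two companion matrices differ in a single column, which proves (i).

In the other types let $A$ be the algebra generated by $x$, let $\alpha\mapsto\bar\alpha$ be the adjoint involution, and let $A_0$ be its fixed algebra. Then $A_0$ is a product of finite fields, $A$ is \'etale of degree 2 over $A_0$, and so the norm $A\to A_0$ is onto. Also $V=Av_0$ for some $v_0$. Put $F_v(t)=((t-x)^{-1}xv,v)$. For the map $\tau:u\mapsto u+c(u,v)v$ we have
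\begin{equation}\label{det}
p_{x\tau}=p_x\cdot(1-cF_v).
\end{equation}

Consider type U. Call a functional $\ell$ on $A$ real if $\ell(\bar\alpha)=\overline{\ell(\alpha)}$ for all $\alpha$. The functionals $\ell_v(\alpha)=(\alpha v,v)$ are real, $\ell_{v_0}$ vanishes on no nonzero ideal, and $\ell_{av_0}(\alpha)=\ell_{v_0}(a\bar a\alpha)$. Hence every real functional is some $\ell_v$. Let $R=p_y/p_x$ and $\delta=\det g$, so that $R(t)=\delta\bar R(t^{-1})$. Define $\ell$ by $1-R(t)=\ell(x(t-x)^{-1})$. Comparing the expansions of $R$ at $0$ and $\infty$ gives
\[
\ell(1)=\delta-1,\qquad \ell(\bar\alpha)=-\delta\,\overline{\ell(\alpha)}.
\]
Choose $c\ne0$ with $c=-\delta\bar c$. Then $\ell/c$ is real, say equal to $\ell_v$. As $c+\bar c+c\bar c(v,v)=0$, the map $\tau$ is unitary, and $p_{x\tau}=p_y$ by \eqref{det}.

In types S and O, put $Y=x+x^{-1}$, $\xi=t+t^{-1}$ and $p_x=\hat\Phi$. Then $A_0=\F_q[Y]$, and
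\[
x(t-x)^{-1}=(x-t^{-1})(\xi-Y)^{-1}.
\]
The element $\theta=(1-x)^{-1}$ satisfies $\theta+\bar\theta=1$. For $\alpha\in A_0$, let $\ell_v(\alpha)$ be $(x\alpha v,v)$ in type S and $(\theta\alpha v,v)$ in type O. In type S we have $A=A_0+xA_0$, and $(\alpha v,v)=0$ for $\alpha\in A_0$, since $\alpha=\theta\alpha+\overline{\theta\alpha}$. In type O we have $(\beta v,v)=\ell_v(\beta+\bar\beta)$ for $\beta\in A$, and $Q(v)=\ell_v(1)$. In both cases $\ell_{v_0}$ therefore vanishes on no nonzero ideal of $A_0$, and as before every functional on $A_0$ is some $\ell_v$. So for each polynomial $\Theta$ of degree less than $m$ there is $v$ with $\ell_v((\xi-Y)^{-1})=\Theta(\xi)/\Phi(\xi)$. This says that
\[
F_v=\frac{\Theta(\xi)}{\Phi(\xi)}\ \text{ in type S},\qquad
Q(v)+F_v=(t-t^{-1})\frac{\Theta(\xi)}{\Phi(\xi)}\ \text{ in type O}.
\]
In type O, $Q(v)$ is the coefficient of $\xi^{m-1}$ in $\Theta$.

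For (i), let $g$ be the transvection with coefficient $c$, write $p_y=\hat\Phi_1$, and take $\Theta=(\Phi-\Phi_1)/c$. For (ii), let $\rho$ be the reflection in $u$, take $\Theta=Q(u)\Psi$, and use \eqref{det} with $c=-1/Q(u)$. For (iii), take $\Theta=c\Psi$ and $f=v$. Then $f$ is singular, and the expansion of $F_f$ at $\infty$ gives $(xf,f)=c$. If $\hat\Psi(\lambda)=0$, then $a=(\lambda-x)^{-1}xf$ lies in $f^\perp\smallsetminus\langle f\rangle$ and satisfies $x(a+f)=\lambda a$. So $\lambda$ is an eigenvalue of $x_f$.
\end{proof}

Let $K$ be a space as in this section, with $r(K)=k$. Then $I^\circ(K)$ has a cyclic maximal torus $H$ of order $q^k\pm1$, which is the norm one group of an algebra $A$ as in Lemma \ref{kloos}. Outside type L, the space $K$ is a free $A$-module of rank one. In type L, $H$ is a Singer cycle, embedded in $A=\F_{q^k}\times\F_{q^k}$ by $z\mapsto(z,z^{-1})$. In all cases $H$ acts freely on $K\smallsetminus\{0\}$. Call the separable elements of such tori {\it toral}.

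At most $4q^{k/2}$ elements of $H$ fail to be separable, while each fibre of $\nu$ on $H$ has at least $(q^k-1)/(q+1)$ elements. So for $m\ge32$ and $m-2\le k\le m$, there are toral elements with any given value in $\nu(I^\circ)$ and with no eigenvalue in common with two given elements of $I(V)$. The same count supplies the irreducible polynomials $\hat\Psi$ used below.

In type O, suppose that $\hat\Psi$ is irreducible. The elements $x\rho'$ and $x_f$ of Lemma \ref{one} have Dickson invariant 1. For $x_f$, this holds because the reflection $\rho_0$ in $f-xf$ makes $\rho_0x$ fix $f$ and induce $x_f$, so that
\begin{equation}\label{nu}
\nu(x_f)=\nu(\rho_0x).
\end{equation}
Hence each of these elements has the form $w_K\perp w_P$, where $w_K$ has characteristic polynomial $\hat\Psi$ and $w_P$ is a reflection of a plane $P$. By Witt's lemma, such an element is determined up to conjugacy by $\Psi$ and $\nu$. Note that it commutes with the reflection $1\perp w_P$.

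\begin{lem}\label{sigma}
Proposition \ref{chain} holds for $g=\sigma$.
\end{lem}

\begin{proof}
Let $\eta=-1$ in type S and $\eta=1$ in type O. Apply Lemma \ref{one}(iii) to $x$ and to $y$, with the same $\Psi$, to get $f,f'$ with $(xf,f)=1$ and $(yf',f')=\eta$. Then $x_f$ and $y_{f'}$ are isometric; in type O this uses \eqref{nu} and $\nu(x)=\nu(y)$. Put $e=xf$. After conjugating $y$ we may assume that
\begin{equation}\label{match}
f'=f,\qquad yf=\eta e,\qquad y_f=x_f.
\end{equation}
The conjugating element can be taken in $I^\circ$, since in type O the map $x_f$ commutes with a reflection.

Let $K\subseteq\langle e,f\rangle^\perp$ be the kernel of $\hat\Psi(x_f)$. Let $A$ be the field generated by $x_f$ on $K$, and let its norm one group $H$ act trivially on $K^\perp$. For $z\in H$, the element $zyz^{-1}$ also satisfies \eqref{match}. Hence $g_z=x^{-1}zyz^{-1}$ sends $f$ to $\eta f$ and is trivial on $f^\perp/\langle f\rangle$. It follows that for some $u\in\langle e,f\rangle^\perp$,
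\[
g_ze=\eta e+u+df,\qquad g_za=a-(a,u)f\quad\text{for }a\in\langle e,f\rangle^\perp,
\]
where $d=(e,g_ze)=(xe,zye)$. Thus $\rk g_z\le2$. If $d=0$, these formulae give $(v,g_zv)=(v,v)$ for all $v\in V$. The Wall form of $g_z$ is then alternating, so $g_z=1$ or $g_z\sim\sigma$.

The projection of $xe$ to $K$ is nonzero. Otherwise $x^{-1}K\subseteq\langle e,f\rangle^\perp$, so $x_f$ maps $x^{-1}K$ onto $K$. Then $x^{-1}K=K$ and $\hat\Psi$ divides $p_x$, which is false. Likewise $ye$ has nonzero projection to $K$. So the equation $d=0$ defines an affine hyperplane in $A$, and $g_z=1$ for at most one $z\in H$. Lemma \ref{kloos} now gives $z$ with $g_z\sim\sigma$, and $xg_z=zyz^{-1}$.
\end{proof}

The following lemma reassembles the factors of $g$.

\begin{lem}\label{glue}
Let $m\ge32$ and $V=K\perp P$, where $P=0$, or $P$ is a plane and the type is {\rm O}. Let $w=w_K\perp w_P$, where $w_K$ is toral with torus $H$, and let $H$ act trivially on $P$. Let $g=g_1g_2$ be as in Lemma \ref{factor}, with $s=\rk g\le m/8$. Let $g_i'\sim g_i$, and let $D\supseteq[g_1']$ be a subspace of dimension at most $3$.

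In case {\rm (A)}, assume that $[g_2']\cap P=0$ and that $wg_1'^{-1}$ has no eigenvalue in common with $w_K$. In case {\rm (B)}, assume that $P=0$. Then there is $z\in H$ with $g_1'\cdot zg_2'z^{-1}\sim g$ and $z[g_2']\cap D=0$.
\end{lem}

\begin{proof}
Write $g_i'=h_ig_ih_i^{-1}$. Suppose first that the type is not L. Let $z\in A$ act on $K$ by multiplication and on $P$ as the identity, and consider the conditions
\begin{equation}\label{gram}
(h_1u_1,zh_2u_2)=(u_1,u_2)\qquad\text{for all }u_1\in[g_1],\ u_2\in[g_2].
\end{equation}
These amount to at most $2s$ affine equations over $\F_q$. We claim that they have a solution in $A$. In case (B), take $z=0$. In case (A), let $v$ span $[g_1']$, with projection $v_K$ to $K$. The maps $w$ and $wg_1'^{-1}$ agree on $V/(Av_K+P)$, so $Av_K=K$ by hypothesis. Since $[g_2']$ projects injectively to $K$, the claim follows.

Let $k=r(K)\ge m-1$. By Lemma \ref{kloos}, the number of solutions in $H$ is at least
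\[
(q^k-1)q^{-2s}-2q^{k/2}>2q^{s+3}.
\]
As $H$ acts freely on $K\smallsetminus\{0\}$, at most $q^{s+3}$ elements $z\in H$ have $z[g_2']\cap D\ne0$. Choose any other solution. The map on $[g_1]\oplus[g_2]$ which is $h_1$ on the first summand and $zh_2$ on the second is an injective isometry. By Witt's lemma it extends to $h\in I$, and $hgh^{-1}=g_1'\cdot zg_2'z^{-1}$.

In type L, write $g_1-1=v_1\otimes\phi_1$ and $g_2-1=\sum_{i=2}^sv_i\otimes\phi_i$. The $s$ vectors are independent, as are the $s$ functionals, and such a system is determined up to $\GL(V)$ by the matrix $(\phi_i(v_j))$. Let $v_i',\phi_i'$ be their images under $h_1$ (for $i=1$) and $h_2$ (for $i\ge2$). We replace \eqref{gram} by
\[
\phi_1'(zv_i')=\phi_1(v_i),\qquad \phi_i'(z^{-1}v_1')=\phi_i(v_1)\qquad(2\le i\le s).
\]
These are independent affine conditions on $(z,z^{-1})\in A$. We also exclude the at most $q^s$ elements $z$ with $\phi_1'z\in\langle\phi_2',\dots,\phi_s'\rangle$, and the same count applies.
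\end{proof}

\noindent{\bf Proof of Proposition \ref{chain}}

We use induction on $s=\rk g$. Write $g=g_1g_2$ as in Lemma \ref{factor}. By Lemma \ref{sigma} we may assume that $g_2\ne1$.

Suppose first that we are not in case (A) of type O. Choose a toral $w\in I$ with $\nu(w)=\nu(xg_1)$ and with no eigenvalue in common with $x$ or $y$. By induction and Lemma \ref{one}(i), there are $g_i'\sim g_i$ with $wg_1'^{-1}\in x^{I^\circ}$ and $wg_2'\in y^{I^\circ}$. We may assume that $xg_1'=w$. Take $z$ from Lemma \ref{glue}. As $z$ commutes with $w$,
\begin{equation}\label{end}
x\cdot(g_1'\cdot zg_2'z^{-1})=z(wg_2')z^{-1}\in y^{I^\circ},
\end{equation}
as required.

Now consider case (A) of type O. Here $s$ is even and $g_1$ is a reflection. As $\rk g_2$ is odd, Lemma \ref{factor} gives $g_2=\rho g_3$ with $\rho$ a reflection. If $s=2$, put $y_1=y$. Otherwise let $y_1$ be toral with $\nu(y_1)=\nu(xg_1\rho)$.

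Choose $\Psi$ of degree $m-1$ with $\hat\Psi$ irreducible and prime to $p_xp_{y_1}$. Lemma \ref{one}(ii) gives $g_1'\sim g_1$ and $\rho'\sim\rho$ such that $xg_1'$ and $y_1\rho'$ both have characteristic polynomial $(t^2-1)\hat\Psi$. These two elements have the same $\nu$, so they are conjugate. Since they commute with reflections, they are conjugate under $I^\circ$. So we may assume that
\[
xg_1'=y_1\rho'=w=w_K\perp w_P.
\]
Note that $[\rho']\not\subseteq P$, since $\hat\Psi$ does not divide $p_{y_1}$.

We claim that there is $g_2'\sim g_2$ with $wg_2'\in y^{I^\circ}$ and $[g_2']\cap P=0$. If $s=2$, take $g_2'=\rho'$. Otherwise induction gives $g_3'\sim g_3$ with $y_1g_3'\in y^{I^\circ}$. Apply Lemma \ref{glue} to the toral element $y_1$ and the factorization $\rho g_3$, with $D=[\rho']+P$. The resulting element $g_2'=\rho'\cdot zg_3'z^{-1}$ proves the claim.

Finally, apply Lemma \ref{glue} to $w$ and $g_1g_2$, and conclude by \eqref{end}. \qed

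\section{Non-real classes in symplectic groups}\label{symp}

When $q\equiv3\pmod4$, a unipotent symplectic element need not be conjugate to its inverse. We show that for $q>3$, multiplication by a suitable conjugate of $g$ can invert its class.

\begin{lem}\label{flip}
Let $q\equiv3\pmod4$ with $q>3$, and let $V=Z\perp W$ be symplectic. Let $u\in\Sp(Z)$ be unipotent. Let $a,g\in\Sp(W)$ with $g\ne1$, and suppose that neither $a$ nor $b=ag$ has eigenvalue $1$. Then $(u\perp a)g'\sim u^{-1}\perp b$ for some $g'\sim1\perp g$.
\end{lem}

\begin{proof}
We recall the classification of unipotent classes in odd characteristic \cite[IV.2]{SS}. There is a grading $Z=\bigoplus Z_i$, with $(Z_i,Z_j)=0$ unless $i+j=0$, such that $u-1$ raises degrees by at least 2. If $N$ is the part of $u-1$ of degree 2, the forms $B_i(v,v')=(N^iv,v')$ on $Z_{-i}$ are non-degenerate for $i\ge0$, and symmetric for odd $i$. These data depend only on the graded space associated with the filtration $(Z_{\ge i})$. For any such filtration, the class of $u$ is determined by the dimensions of the $Z_i$ and the discriminants of the $B_i$ with $i$ odd. Passing to $u^{-1}$ replaces these forms by $-B_i$.

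\smallskip
{\sc Step 1.} For $w\in Z_1$ write $\tau_w^c(v)=v+c(v,w)w$. For each $c\ne0$ there is $w\in Z_1$ with $u\tau_w^c\sim u^{-1}$, and the grading above serves also for $u\tau_w^c$.

Indeed, $N^j$ identifies $B_{2j+1}$ with the restriction of $(-1)^jB_1$ to $N^jZ_{-2j-1}$. These subspaces of $Z_{-1}$ form a chain. So there is a $B_1$-orthogonal basis $v_1,v_2,\dots$ of $Z_{-1}$ in which each of them is spanned by an initial segment. Replacing $u$ by $u\tau_w^c$ changes $N$ only on $Z_{-1}$. It replaces $B_1(v,v')$ by $B_1(v,v')-c(v,w)(v',w)$, and so multiplies the $l$th leading minor of $B_1$ by
\[
\theta_l=1-c\sum_{i\le l}\frac{(v_i,w)^2}{B_1(v_i,v_i)}.
\]
The values $(v_i,w)$ can be chosen freely. For $c'\ne0$, the sum over $t\in\F_q$ of the quadratic character of $1+c't^2$ is $\pm1$, and at most two terms vanish. As $q>3$, some $1+c't^2$ is a non-square. So we can successively make each ratio $\theta_l/\theta_{l-1}$ a non-square. Since $-1$ is a non-square, all the discriminants then agree with those of $u^{-1}$.

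\smallskip
{\sc Step 2.} Construction of $g'$.

The operator $\Delta=(1-a)^{-1}-(1-b)^{-1}$ is nonzero, with adjoint $-\Delta$. Hence $(d,\Delta d')$ is a nonzero symmetric form on $W$, and we can choose $d$ with $c=(d,\Delta d)\ne0$. Take $w$ from Step 1 for this $c$. For $p\in W$ put $E_p(v)=v+(v,p)w+(v,w)p$. Then $E_p\in\Sp(V)$, and
\[
E_pE_{p'}=E_{p+p'}\tau_w^{(p',p)},\qquad hE_ph^{-1}=E_{hp}\quad(h\in\Sp(W)).
\]
Let $p=(1-a)^{-1}d$, $p_1=(1-b)^{-1}d$ and $p'=p-p_1$. Then $(1-b)p'=(a-b)p$ and $ap-p'=bp_1$, so
\[
(ap,bp)-(p',bp')=(bp_1,bp-ap)=(p_1,p)-(p_1-d,p-d)=c.
\]
Put $g'=E_pgE_{-p}$. The relations above give
\[
ag'=E_{(a-b)p}\,\tau_w^{(ap,bp)}\,b=E_{p'}\,\tau_w^c\,b\,E_{-p'}.
\]
Thus $(u\perp a)g'$ is conjugate to $y=(E_{-p'}uE_{p'})\tau_w^cb$.

\smallskip
{\sc Step 3.} The element $y$ is conjugate to $y_0=u\tau_w^c\perp b$.

Give $W$ degree 0. Then $E_{p'}-1$ has degree 1, so $y-y_0$ raises degrees by at least 3. In particular $p_y=p_{y_0}$. The projections onto the generalized 1-eigenspaces of $y$ and $y_0$ are given by the same polynomial, so their difference also raises degrees by at least 3. Let $V=Z'\perp W'$ be the decomposition for $y$, with $Z'$ the generalized 1-eigenspace. The filtration induced on $Z'$ has the same associated graded space, pairing and operator $N$ as that on $Z$ for $y_0$. Also $W'\subseteq W+Z_{\ge3}$, and the projection $W'\to W$ is an isometry carrying $y$ to $b$. Hence $y\sim y_0\sim u^{-1}\perp b$.
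\end{proof}

\section{Full classical groups}\label{fullsec}

Here we prove Theorem \ref{main}. We replace $S$ by its preimage in $\Omega$, which has the same density. In type O, fullness forces $n$ to be even.

For $x\in\Omega$ write $x=x_0\perp x_1$ on $V=V_0\perp V_1$, where $x_1$ carries the eigenvalues of multiplicity one. In types S and O the eigenvalues $\pm1$ have even multiplicity, so $x_1$ is separable. If $V_1\ne0$, the centralizer of $x_1$ is a maximal torus of $I^\circ(V_1)$, and therefore
\begin{equation}\label{split}
x^{I^\circ}=x^\Omega.
\end{equation}

\begin{lem}\label{count}
Let $r$ be sufficiently large, and let $S\subseteq\Omega$ be normal of density at least $q^{-r/4}$.
\begin{itemize}
\item[(i)] Some $x\in S$ has $r(V_1)\ge r/8$.
\item[(ii)] There are $x,y\in S$ such that $x_0$ and $y_0$ are isometric and $p_{x_1}\ne p_{y_1}$.
\end{itemize}
\end{lem}

\begin{proof}
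Let $b_j$ be the sum of $1/|C_{I(V_0)}(x_0)|$ over the isometry classes of pairs $(V_0,x_0)$ which occur and have $r(V_0)=j$. Split $x_0$ into its orthogonal primary components, and leave aside for the moment the eigenvalues $\pm1$ in types S and O. A component is specified by an orbit of eigenvalues, a multiplicity $e\ge2$, and a unipotent class of $\GL_e(q^d)$ or $\GU_e(q^d)$, where $d$ depends on the orbit \cite{W2}. It contributes $de$ to $j$, and there are at most $2q^d$ orbits for each $d$.

By Steinberg's count of unipotent elements, their proportion in each of these groups is at most $4q^{-de}$. For an eigenvalue $\pm1$ of multiplicity $2e$ in types S and O, the corresponding sum is at most $4q^{-e}$. Here both types of orthogonal space are included, and for even $q$ only unipotent elements of Dickson invariant 0 occur. Hence
\[
\sum_jb_jq^{j/3}\le\Bigl(1+4\sum_{e\ge1}q^{-2e/3}\Bigr)^2\prod_{d\ge1}\Bigl(1+4\sum_{e\ge2}q^{-2de/3}\Bigr)^{2q^d}\le C
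\]
for an absolute constant $C$.

The $I$-class of $x$ has density $[I:\Omega]/(|C_{I(V_0)}(x_0)||C_{I(V_1)}(x_1)|)$ in $\Omega$, and $[I:\Omega]\le q+1$. So the elements with $r(V_0)>7r/8$ have density at most $C(q+1)q^{-7r/24}$. This is less than $q^{-r/4}$ for large $r$, giving (i).

The order of $C_{I(V_1)}(x_1)$ is a product of factors $q^d\pm1$ with $\sum d=r-j$. Each factor is at least $q^{d/3}$, except possibly for one factor $2-1$. If (ii) fails, then each $x_0$ occurs in $S$ with at most one class of $x_1$. The density of $S$ is then at most
\[
2(q+1)\sum_jb_jq^{-(r-j)/3}\le2C(q+1)q^{-r/3},
\]
which is again too small.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}}

Clearly $1\in SS^{-1}$. Let $g\in\Omega$ be non-central.

Suppose first that $\supp(g)\ge r/64$. By Proposition \ref{chars}(iv), some $x\in S$ has $|C_\Omega(x)|\le28q^{5r/4}$. For large $r$, part (ii) of that proposition gives $|\chi(x)|\le\chi(1)^{\gamma/512}$. Since $\supp(g)/n\ge1/128$, parts (i) and (iii) give
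\[
\sum_{\chi\ne1}\frac{|\chi(x)|^2|\chi(g)|}{\chi(1)}\le\sum_{\chi\ne1}\chi(1)^{-\gamma/256}<1.
\]
By the Frobenius formula, $g$ lies in both $SS^{-1}$ and $S^2$.

Now let $s=\supp(g)<r/64$. The eigenvalue of $g$ with the largest eigenspace has multiplicity greater than $n/2$, so it defines a scalar isometry. As $G$ is full, this scalar lies in $\Omega$. We may therefore assume that $\rk g=s$. Also $g^I=g^\Omega$, because $g$ is trivial on an orthogonal summand of dimension at least $n-2s$. We claim that there are $x,y\in S$ of the form
\begin{equation}\label{pair}
x=x_0\perp a,\qquad y=x_0\perp b,\qquad a,b\text{ separable},\qquad 1\perp a^{-1}b\sim g.
\end{equation}

If $s\ge2$, take $x$ from Lemma \ref{count}(i) and put $a=x_1$. As $s\le r(V_1)/8$, we can conjugate $g$ into $\Omega(V_1)$. Proposition \ref{chain} gives $g'\sim g$ such that $b=ag'$ is $I^\circ(V_1)$-conjugate to $a$, and $y\in S$ by \eqref{split}. If $s=1$, then $g$ is a transvection and the type is not O. Take $x,y$ from Lemma \ref{count}(ii), and apply Lemma \ref{one}(i) to $x_1$ and $y_1$, using \eqref{split} again. This proves the claim. Hence $g\in S^{-1}S=SS^{-1}$, and (i) follows.

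For (ii) it suffices to show that $g\in S^{-1}S^{-1}$, as this can be applied to $g^{-1}$. In type O we have $s\ge2$ and $x^{-1}\sim x$. So $x^{-1}$ is $I^\circ$-conjugate to $x_0\perp a'$, where $a'$ is $a$ or its conjugate by a reflection of $V_1$. Applying Proposition \ref{chain} to $a$ and $a'$, and using \eqref{split}, we get $xg'\in S^{-1}$ for some $g'\sim g$.

In type S with $q\not\equiv3\pmod4$, we have $S=S^{-1}$ and there is nothing more to prove. Let $q\equiv3\pmod4$ with $q>3$. In \eqref{pair} write $x_0=u_+\perp(-u_-)\perp x_2$, where $u_\pm$ are unipotent and $x_2$ has no eigenvalue $\pm1$. Apply Lemma \ref{flip} first to $u_-$ and $-a$, and then to $u_+$ and $(-u_-)\perp a$. We obtain $g'\sim g$ with
\[
xg'\sim u_+^{-1}\perp(-u_-^{-1})\perp x_2\perp b\sim y^{-1},
\]
since $x_2\perp b$ is conjugate to its inverse. Thus $g\in S^{-1}S^{-1}$. \qed

\section{The exceptional families}\label{neg}

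In this section $q$ is fixed and $n\to\infty$. A subset is {\it dense} if its density is bounded away from zero.

Let $\Lambda\subset\bar\F_q^\times$ be finite. Let $z\in\Omega(Z)$ have all its eigenvalues in $\Lambda$, where $V=Z\perp Z'$, the dimension of $Z$ is fixed, and $\dim Z'$ is even in type O. Let $X(z,\Lambda)$ be the set of $I$-conjugates of the elements $z\perp x'$, where $x'\in\Omega(Z')$ has no eigenvalue in $\Lambda$. Estimates of the following kind are well known, and we include a short proof.

\begin{lem}\label{dense}
The set $X(z,\Lambda)$ is dense in $\Omega$.
\end{lem}

\begin{proof}
An element of $X(z,\Lambda)$ determines the decomposition $Z\perp Z'$, and there are $|I|/(|I(Z)||I(Z')|)$ such decompositions. So it suffices to treat $Z=0$. We may enlarge $\Lambda$ so that it is closed under inversion and $q$th powers.

Whether an element of $I^\circ$ lies in $X=X(z,\Lambda)$ now depends only on its semisimple part. For such a normal set, $|X|/|I^\circ|$ is the average of $|X\cap H_w|/|H_w|$ over the elements $w$ of the Weyl group, where $H_w$ is a maximal torus of type $w$ (see \cite{Leh} and \cite[Theorem 1.3]{NP}). Here $H_w$ is a product of cyclic groups of orders $q^{d_i}\pm1$, and the $d_i$ are distributed as the cycle lengths of a random permutation of degree $r$. We have
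\[
\frac{|X\cap H_w|}{|H_w|}\ge\frac1{q+1}-\sum_i\frac{|\Lambda|}{q^{d_i}-1}.
\]
For fixed $k$ and large $r$, the probability that every $d_i$ exceeds $k$ is at least $1/(3k)$. The expected number of cycles of any given length is at most 1. Summing only over the $w$ with every $d_i>k$ gives
\[
\frac{|X|}{|I^\circ|}\ge\frac1{3k(q+1)}-\sum_{d>k}\frac{|\Lambda|}{q^d-1},
\]
which is positive for a suitable $k$.
\end{proof}

The next proposition compares dimensions of eigenspaces. For obstructions in linear groups, see \cite[\S5]{LST} and \cite{She}.

\begin{prop}\label{obst}
Let $G$ be a simple classical group over $\F_q$ of large dimension.
\begin{itemize}
\item[(i)] There are disjoint dense normal subsets $S,T$ with $ST\not\supseteq G\smallsetminus\{1\}$.
\item[(ii)] If $G$ is not full, there is a dense normal $S=S^{-1}$ with $S^2\not\supseteq G\smallsetminus\{1\}$.
\item[(iii)] If $G$ is linear or unitary, there is a dense normal $S$ with $S^2\not\supseteq G\smallsetminus\{1\}$.
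\end{itemize}
\end{prop}

\begin{proof}
We construct subsets of $\Omega$ and take their images in $G$. Let $M$ be the group of scalars in $I$. Suppose that $xy=\zeta g_0$, with $\zeta\in M$ and $g_0\in I$. Then $x-\zeta y^{-1}=\zeta(g_0-1)y^{-1}$, and so
\begin{equation}\label{eig}
\dim\ker(x-\alpha)>\rk g_0\quad\text{implies that $y$ has the eigenvalue }\zeta\alpha^{-1}.
\end{equation}

For (i) and (ii), let $S=X(1_Z,M)$, where $\dim Z\in\{4,5\}$ and $\dim Z\equiv n\pmod2$. For (i), let $T=X(1_{Z_0},M)$, where $Z_0$ has dimension 1 for odd-dimensional orthogonal groups and $0$ otherwise. Let $g_0\in\Omega$ have rank 1 or 2. If $xy=\zeta g_0$ with $x\in S$, the same rank computation shows that $\dim\ker(y-\zeta)\ge2$, so $y\notin T$. The images of $S$ and $T$ are disjoint for the same reason.

For (ii), choose $\lambda\in M\smallsetminus\Omega$. Each coset of $\Omega$ in $I$ contains an element of rank at most 2, so there is such a $g_0$ with $g=\lambda g_0\in\Omega$. This $g$ is non-central. If $x,y\in S$ and $xy=\zeta g$ with $\zeta\in Z(\Omega)$, then by \eqref{eig} the element $y$ has the eigenvalue $\zeta\lambda\in M\smallsetminus\{1\}$. This is impossible.

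For (iii), let $\ell$ be a primitive prime divisor of $q^5-1$ in type L, and of $q^{10}-1$ in type U. Let $z_0\in\SL_5(q)$ or $\SU_5(q)$ have order $\ell$. Its eigenvalues form an orbit of length 5 under $\alpha\mapsto\alpha^q$ or $\alpha\mapsto\alpha^{-q}$, respectively. Fix one of them, $\alpha$. As the orbit has odd length and $\ell\nmid|M|$, it does not meet $M\alpha^{-1}$. Let $\Lambda$ be the union of the orbit and $M\alpha^{-1}$, and let $S=X(z_0\perp z_0,\Lambda)$. By \eqref{eig}, $S^2$ contains no scalar multiple of a transvection.
\end{proof}

The last obstruction is of a different kind, since it cannot be seen from Jordan forms.

\begin{prop}\label{three}
For large $r$, the group $G=\PSp_{2r}(3)$ has a dense normal subset $S$ with $S^2\not\supseteq G\smallsetminus\{1\}$.
\end{prop}

\begin{proof}
Let $\dim Z=4$ and $z(u)=u+(u,e)e$, where $0\ne e\in Z$. Let $S$ consist of those conjugates of $z\perp x'$ in $X(z,\{\pm1\})$ for which $\det(1-x')=\delta$. By Lemma \ref{dense}, we can choose $\delta=\pm1$ so that $S$ is dense. Let $g(u)=u-(u,v)v$ with $v\ne0$. We show that $\pm g^{-1}\notin S^2$.

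Suppose that $y^{-1}=\pm xg$ with $x,y\in S$. After conjugation, we may take $x=z\perp x'$. The fixed space $F$ of $x$ has dimension 3, so $xg$ has eigenvalue 1. As $y$ has no eigenvalue $-1$, the sign is $+$, and the fixed space of $xg$ has dimension 3.

If $v\notin[x]=F^\perp$, then the fixed space of $xg$ is $F\cap v^\perp$, which is too small. So $v=se+v'$ with $s\in\F_3$ and $v'\in Z'$, and $xg$ fixes $F$ pointwise. The characteristic polynomial of $xg$ is $(t-1)^4p_{x'g'}$, where $g'(u)=u-(u,v')v'$ on $Z'$. Since $y\in S$ and $p_y=p_{y^{-1}}$, we have $\det(1-x'g')=\delta=\det(1-x')$. By \eqref{det}, this means that $w=(1-x')^{-1}x'v'$ satisfies $(w,v')=0$.

Choose $f\in Z$ with $(f,e)=1$, and put $u=f-sw$. Then $(u,v)=s$, and a direct calculation gives
\[
xgu=u+(1-s^2)e.
\]
If $s\ne0$, then $xg$ fixes $u\notin F$, and its fixed space is too large. If $s=0$, then $u$ lies in the generalized 1-eigenspace of $y^{-1}=xg$, and $(u,y^{-1}u)=1$. But on that space $y^{-1}$ is isometric to $z^{-1}$, and $(a,z^{-1}a)=-(a,e)^2\ne1$ for all $a\in Z$. This is a contradiction.
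\end{proof}

\noindent{\bf Proof of Theorems \ref{sym} and \ref{sq}}

The conditions are necessary by Propositions \ref{obst} and \ref{three}. Conversely, suppose that the condition holds but that for some $\e$ there is an infinite sequence of counterexamples in $\FC$. Passing to a subsequence, we may assume that the groups are alternating, or of Lie type with $q\to\infty$, or classical over a fixed field with $r\to\infty$. In the first case $S^2\supseteq G\smallsetminus\{1\}$ for large $G$ by \cite[Theorem A(iii)]{LST}, and in the second by Lemma \ref{large}. Also $1\in S^2$ when $S=S^{-1}$. In the third case Theorem \ref{main} applies. Each case gives a contradiction. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{pyber}}

For large $r$ we have $\log_2|G|\le q^{r/4}$, so Theorem \ref{main}(i) applies. For bounded $r$ we have $q^{-1/2}\log_2|G|\to0$, and Lemma \ref{large} applies. The second assertion follows from Proposition \ref{obst}(ii). \qed

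\medskip
\noindent{\bf Proof of Theorem \ref{two}}

Under the stated condition $q\to\infty$ in $\FC$, so all three statements follow from Lemma \ref{large}. Otherwise infinitely many $G\in\FC$ have disjoint normal subsets $S,T$ of density bounded away from zero, and an element $1\ne g\notin ST=TS$. For classical groups this is Proposition \ref{obst}(i). For alternating groups, let $S$ consist of the elements with at least four fixed points, let $T$ consist of the derangements, and let $g$ be a 3-cycle. So (a) and (b) fail.

The number of expressions for $g$ from $S\cup T$ is the sum of the numbers from $S$ and from $T$. The case $S=T$ of (b) would therefore give $(|S|+|T|)^2=(1+o(1))(|S|^2+|T|^2)$, which is false. \qed

\medskip
We end by justifying the remark after Theorem \ref{main}. In $\Sp_{2r}(q)$ let $x=1_Z\perp x'$, where $\dim Z=2$ and $x'$ is irreducible. The class of $x$ is real, and has density at least $q^{-r-3}$. Let $g$ be a transvection. Then $xg$ has eigenvalue 1, so $xg\not\sim-x$. If $p_{xg}=p_x$, then the proof of Lemma \ref{one} shows that $[g]\subseteq Z$, so $xg$ is not semisimple and $xg\not\sim x$. Hence the square of this class in $\PSp_{2r}(q)$ contains no transvection.

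\begin{thebibliography}{KLMS}

\bibitem[BH]{BH} F. Beukers and G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, {\it Invent. Math.} {\bf 95} (1989), 325--354.

\bibitem[D]{D} P. Deligne, Applications de la formule des traces aux sommes trigonom\'etriques, in {\it Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. {\bf 569}, Springer, 1977.

\bibitem[FG]{FG} J. Fulman and R. Guralnick, Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements, {\it Trans. Amer. Math. Soc.} {\bf 364} (2012), 3023--3070.

\bibitem[Gl]{Gl} D. Gluck, Sharper character value estimates for groups of Lie type, {\it J. Algebra} {\bf 174} (1995), 229--266.

\bibitem[Go]{Go} R. Gow, Products of two involutions in classical groups of characteristic 2, {\it J. Algebra} {\bf 71} (1981), 583--591.

\bibitem[GLT]{GLT} R. M. Guralnick, M. Larsen and P. H. Tiep, Character levels and character bounds for finite classical groups, {\it Invent. Math.} {\bf 235} (2024), 151--210; arXiv:1904.08070.

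\bibitem[KLMS]{KLMS} N. Keller, N. Lifshitz, A. Marmor and O. Sheinfeld, The robust Thompson's conjecture for alternating groups, arXiv:2609.31453.

\bibitem[LST]{LST} M. Larsen, A. Shalev and P. H. Tiep, Products of normal subsets and derangements, arXiv:2003.12882; published in part as Products of normal subsets, {\it Trans. Amer. Math. Soc.} {\bf 377} (2024).

\bibitem[LT1]{LT1} M. Larsen and P. H. Tiep, Uniform character bounds for finite classical groups, {\it Ann. of Math.} {\bf 200} (2024), 1--70.

\bibitem[LT2]{LT2} M. Larsen and P. H. Tiep, Squares of conjugacy classes in alternating groups, arXiv:2305.04806.

\bibitem[Leh]{Leh} G. I. Lehrer, Rational tori, semisimple orbits and the topology of hyperplane complements, {\it Comment. Math. Helv.} {\bf 67} (1992), 226--251.

\bibitem[Lev]{Lev} A. Lev, Products of cyclic conjugacy classes in the groups $\PSL(n,F)$, {\it Linear Algebra Appl.} {\bf 179} (1993), 59--83.

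\bibitem[LS]{LS} M. W. Liebeck and A. Shalev, Character degrees and random walks in finite groups of Lie type, {\it Proc. London Math. Soc.} {\bf 90} (2005), 61--86.

\bibitem[NP]{NP} A. C. Niemeyer and C. E. Praeger, Estimating proportions of elements in finite groups of Lie type, {\it J. Algebra} {\bf 324} (2010), 122--145.

\bibitem[Sha]{Sha} A. Shalev, Subset products and derangements, in {\it European Congress of Mathematics (2021)}, EMS Press, 2023.

\bibitem[She]{She} O. Sheinfeld, On Shalev's quantitative version of Thompson's conjecture, arXiv:2609.22004.

\bibitem[Sk]{Sk} S. V. Skresanov, Expanders and growth of normal subsets in finite simple groups of Lie type, arXiv:2406.12506.

\bibitem[SS]{SS} T. A. Springer and R. Steinberg, Conjugacy classes, in {\it Seminar on algebraic groups and related finite groups}, Lecture Notes in Math. {\bf 131}, Springer, 1970.

\bibitem[W1]{W1} G. E. Wall, The structure of a unitary factor group, {\it Publ. Math. IH\'ES} {\bf 1} (1959).

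\bibitem[W2]{W2} G. E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, {\it J. Austral. Math. Soc.} {\bf 3} (1963), 1--62.

\bibitem[Wo]{Wo} M. J. Wonenburger, Transformations which are products of two involutions, {\it J. Math. Mech.} {\bf 16} (1966), 327--338.

\end{thebibliography}

\end{document}
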